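# Local correlations and responses in an aging spin chain: scaling limit and joint distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo *et al.* predicted that the coarse-grained two-time correlation of an aging system keeps fluctuating on the scale of a growing length, and that the response of the same thermal history follows it along the global fluctuation-dissipation curve. They proposed the zero-temperature Ising chain, equivalently the one-dimensional $\pm J$ Edwards-Anderson model, as a case in which the joint distribution might be found analytically. We decide both predictions for this model. The joint distribution has a non-trivial limit at every fixed ratio of box size to domain size, and in none of these limits is the response a function of the correlation. For boxes of size $\ell\ll\sqrt t$ we obtain the distribution in closed form. Almost all boxes do not respond. In the others the response is exponentially distributed with mean $\pi^{-1}\ln(\sqrt t/\ell)$, and it is shared equally between boxes that have flipped and boxes that have not. We also show that, in any dimension, a concave global curve can hold locally only if it is straight over the range of the fluctuations.

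## I. Introduction

The aging of a glass is usually described by a global correlation $C(t,t_w)$ and an integrated response $\chi(t,t_w)$. At long waiting times $t_w$ they are linked by a fluctuation-dissipation relation (FDR), $\chi=\tilde\chi(C)$, whose slope defines an effective temperature [1]. These averages do not tell us how different regions of one sample behave.

Castillo, Chamon, Cugliandolo, Iguain and Kennett [2] addressed this question using time-reparametrization invariance and simulations. They made two predictions for the correlation $C_B$ and response $\chi_B$ of a single history, coarse-grained over a box $B$. First, their distribution should have a non-trivial limit when the box grows in proportion to the correlation length. Second, the pairs should obey a local FDR, $\chi_B\simeq\tilde\chi(C_B)$. Among their open problems, item (iv) asks for the joint distribution in the zero-temperature Ising chain, whose global FDR is curved. We study that problem here.

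### A. Background

The reparametrization scenario is reviewed in Ref. [3]. Second moments measured in the $3d$ Edwards-Anderson model are consistent with it [4]. Exact results on the joint distribution concern Gaussian or nearly Gaussian models. In the $O(N)$ model with $N\to\infty$ the local response does not fluctuate [5]. In the critical spherical model the $1/\sqrt N$ fluctuations are Gaussian and do not follow the global curve [6].

For the chain, the global FDR [7] and the four-point correlation [8] are known exactly. The closest earlier work is that of Corberi and Cugliandolo [9]. They studied the mean response at fixed $C_B$, numerically and in an independent-interface approximation, for boxes at least as large as the domains. They found that it crosses the global curve with a different slope. Variances of a field-free response were measured in Ref. [10]. To our knowledge, neither the existence of the scaling limit nor the joint distribution has been derived.

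We use the description of the chain by coalescing random walks [11,12]. The updates that carry the response are lattice versions of the pivotal points of the Brownian web, whose local time was constructed in Ref. [13]. The exponential law is obtained by the moment method of Kallianpur and Robbins and of Darling and Kac [14].

### B. Plan of the paper

Section II defines the local functions and collects random-walk estimates. Section III gives a constraint valid in any dimension. Section IV constructs the scaling limit, and Sec. V computes the distribution for small boxes. Section VI extends that computation to the usual heat-bath algorithm.

### C. Summary of results

Let $\ell$ be the size of the box, and absorb a factor $T$ in all responses.

When $\ell/\sqrt t$ and $t/t_w$ are fixed, the law of $(C_B,\chi_B)$ converges and is not degenerate (Theorem 1). The first prediction therefore holds in the chain. The second fails at every box size, whatever curve is used in place of $\tilde\chi$.

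When $\ell\ll\sqrt t$, the regime in which Ref. [2] expects the soft mode to control the fluctuations, the joint distribution is

$$
\rho(C_B,\chi_B)\simeq\sum_{c=\pm1}\delta(C_B-c)\left[\frac{1+cC}{2}\,\delta(\chi_B)+\frac{\chi}{2\Lambda^2}\,e^{-\chi_B/\Lambda}\right],
\qquad \Lambda=\frac1\pi\ln\frac{\sqrt t}{\ell}. \tag{1}
$$

Theorem 2 gives the precise meaning of this formula. The second term has vanishing weight but carries the entire global response.

## II. Definitions and discussion

### A. The model

A gauge transformation makes every bond of the $\pm J$ chain ferromagnetic. It changes neither the local correlations nor the response to a symmetric random field. We start the infinite chain from independent fair spins and take $J/T\to\infty$ at fixed $\eta_i/T$, where $\eta_i$ is the applied field.

Each site is updated at rate one. If its neighbors agree, it takes their value. If they disagree we call the update a *tie*, and the new spin is $+1$ with probability $[1+\tanh(\eta_i/T)]/2$.

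A *history* consists of the initial spins, the update times and one fair coin per update. There are two natural ways to use the coin:

- **Copy rule.** The coin selects a neighbor, which the spin copies.
- **Heat-bath rule.** The coin gives the new spin in a tie.

The field $\eta_i=\eta\epsilon_i$, with independent signs $\epsilon_i$, is switched on at $t_w$. In a tie it overrules the coin with probability $\tanh(\eta/T)$ and sets the spin to $\epsilon_i$. With the heat-bath rule this is the usual algorithm based on one uniform number $U$: the coin is the sign of $\frac12-U$, and $|U-\frac12|$ decides the overruling.

We use the copy rule until Sec. VI. Throughout, $\lambda=t/t_w>1$ is fixed, and $K$ denotes constants that do not depend on $t$.

### B. Two-time local functions

Following Ref. [2], we compare perturbed and unperturbed copies with the same history:

$$
C_i=s_i(t)s_i(t_w),\qquad \chi_i=\lim_{\eta\to0}\frac T\eta\,\overline{\epsilon_i\,[s_i^\eta(t)-s_i(t)]}. \tag{2}
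$$

The bar averages over the signs and the overruling decisions, at fixed history. Some average of this kind is needed for discrete spins, since the derivative vanishes when all random numbers are frozen. We denote by $C_B$ and $\chi_B$ the averages of $C_i$ and $\chi_i$ over $B=\{-M,\dots,M\}$, with $\ell=2M+1$. Angular brackets and $P$ refer to the distribution of histories.

For a tie $r=(y,u)$ at site $y$ and time $u$, let $D_r(v)$ be the set of spins at time $v$ that would change if the outcome of $r$ were reversed. Then

$$
\chi_i=\#\{\text{ties } r=(i,u):\ t_w<u<t,\ i\in D_r(t)\}. \tag{3}
$$

Indeed, $s_i^\eta(t)$ depends on finitely many updates, so to first order only one tie is overruled, say at site $j$. If $\epsilon_j$ differs from its outcome, the spins in $D_r(t)$ change by $2\epsilon_j$, because both rules are monotone. Multiplying by $\epsilon_i$ and averaging leaves only $j=i$, with unit weight.

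### C. Backward paths

Follow the copied neighbors backwards in time from any point. The resulting paths are simple random walks of rate one, independent until they meet and merged afterwards. They never cross. Each spin equals the initial spin at the end of its path.

Let $X^x(u)$ be the position at time $u$ of the path from $(x,t)$. At an update time we mean the position just after the update. Then $x\in D_r(t)$ if and only if $X^x(u)=y$.

The mean of a sum over Poisson updates is obtained by inserting an update at $(y,u)$ and applying $\sum_y\int du$. Three ingredients are then independent:

- the past, which decides whether the update is a tie;
- its coin;
- the future, which decides $X^x(u)$.

Let $S$ be the displacement of a walk in time $\theta$, and $p_\theta(j)=e^{-\theta}I_j(\theta)$ its law. We use the local central limit theorem and the standard facts

$$
p_\theta(j)\le \frac K{\sqrt\theta},\qquad |p_\theta(j+1)-p_\theta(j)|\le \frac K\theta,\qquad p_\theta(j-1)-p_\theta(j+1)=\frac{2j}{\theta}p_\theta(j). \tag{4}
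$$

Unimodality also gives $|j|p_\theta(j)\le1$ and $j^2p_\theta(j)\le\sqrt\theta$.

**Lemma 1.**

(i) *Two paths started a distance $g$ apart have not met after time $\theta$ with probability $h_\theta(g)\le Kg/\sqrt\theta$. For paths started at $x_1<x_2\le x_3<x_4$, the probability that neither the first two nor the last two have met is at most $h_\theta(x_2-x_1)h_\theta(x_4-x_3)$.*

(ii) *The probability that two paths started $g$ apart have not met, and that a specified one is at a given site, is at most $K\min(\theta^{-1/2},g/\theta)$.*

(iii) *Start two paths at $\mp1$. Let $q_\theta(j)$ be the probability that they have not met and the left one is at $j$. Let $w_\theta(j)$ be this probability weighted by their final distance. Then $q_\theta(j)\le K/\theta$ and $w_\theta(j)\le K/\sqrt\theta$. Moreover, $q_\theta(j)\sim1/(\pi\theta)$ as $\theta\to\infty$ with $j=o(\sqrt\theta)$.*

*Proof.* The gap between two paths is a walk of rate two absorbed at zero. Reflection gives $h_\theta(g)=\sum_{-g<j\le g}p_{2\theta}(j)$.

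For each of the two gaps $G$ in (i), $h_{\theta-v}(G_v)$ is a martingale in the elapsed time $v$. While both gaps are positive, they jump together only if the middle paths have merged, and then in opposite directions. Since $h$ increases with $g$, the product of the two martingales is a supermartingale. This proves (i), a form of Arratia's negative-correlation inequality [15].

Paths from $x_1<x_2$ reach $j<j'$ without meeting with probability [16]

$$
p_\theta(j-x_1)p_\theta(j'-x_2)-p_\theta(j-x_2)p_\theta(j'-x_1). \tag{5}
$$

The sum over $j'$ is at most $g\sup p_\theta^2+|p_\theta(j-x_1)-p_\theta(j-x_2)|$. With Eq. (4) and symmetry, this gives (ii). For $x_{1,2}=\mp1$, the same summation gives

$$
q_\theta(j)=p_\theta(j+1)[p_\theta(j)+p_\theta(j+1)]-\frac{2j}{\theta}p_\theta(j)P(S\ge j+2),
$$

$$
w_\theta(j)\le2p_\theta(j+1)+\frac{2|j|}{\theta}p_\theta(j)\,(\sqrt\theta+|j|),
$$

from which (iii) follows. ∎

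An update at time $u$ is a tie with probability $\tau(u)=h_u(2)/2\sim(\pi u)^{-1/2}$. By (i), if $z$ and $z'$ lie on the same side of $y$, then

$$
P\big(s_z(u)\ne s_{z'}(u)\ \big|\ \text{tie at }(y,u)\big)\le K|z-z'|/\sqrt u. \tag{6}
$$

We shall also need to change the spin on which a tie acts. Let $|x-x'|\le g\le\sqrt t$. By (ii), the mean number of ties at a given site during $(t_w,t)$ whose set $D_r(t)$ contains exactly one of $x,x'$ is at most

$$
\frac K{\sqrt t}\int_0^t d\theta\,\min\Big(\theta^{-1/2},\frac g\theta\Big)\le K\frac g{\sqrt t}\Big(1+\ln\frac{\sqrt t}g\Big). \tag{7}
$$

### D. Global two-time functions

Equation (3) gives $\langle\chi_i\rangle=\int_{t_w}^t du\,\tau(u)p_{t-u}(0)$. In the aging limit the global functions are the known ones [7]:

$$
C=\frac2\pi\arcsin\sqrt{\frac2{1+\lambda}},\qquad
\chi=\int_{t_w}^t\frac{du}{\pi\sqrt{2u(t-u)}}=\frac{\sqrt2}\pi\arccos\frac1{\sqrt\lambda}. \tag{8}
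$$

The slope of the global curve is $-(1+1/\lambda)/2$.

## III. A constraint on local fluctuations in any dimension

The global functions are the means of the local ones [3]. This elementary fact already restricts the local FDR, for any model and any unbiased definition of the local response.

**Proposition.** *Let $\tilde\chi$ be concave on an interval containing the values of $C_B$, and suppose that $\langle\chi_B\rangle=\tilde\chi(\langle C_B\rangle)$. Then*

$$
\langle\chi_B-\tilde\chi(C_B)\rangle\ge0 .
$$

*Equality holds only if $\tilde\chi$ is affine on the smallest interval containing the support of $C_B$. If $\tilde\chi''\le-\kappa$, the left-hand side is at least $\frac\kappa2\mathrm{Var}\,C_B$.*

*Proof.* Assume that $C_B$ is not constant, and let $\gamma\ge\tilde\chi$ be a supporting line at $\langle C_B\rangle$. The left-hand side equals $\langle\gamma(C_B)-\tilde\chi(C_B)\rangle$. It vanishes only if $\tilde\chi=\gamma$ on the support, and hence, by concavity, between its extremes. The last statement follows from Taylor's formula. ∎

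Reference [2] considers both a straight and a curved concave FDR in the aging regime. If the heterogeneities survive, only the straight one can hold locally, even as a conditional mean.

This argument does not exclude a local relation with some other curve, and it does not determine the distribution. We now address both points in the chain.

## IV. Scaling of the local correlation and susceptibility

**Theorem 1.** *Let $t\to\infty$ with $\ell/\sqrt t\to b\in(0,\infty)$.*

(a) *The law of $(C_B,\chi_B)$ converges to a limit that depends only on $\lambda$ and $b$, and $\chi_B$ is uniformly integrable.*

(b) *The limit gives positive probability to each of the sets*

$$
\{C_B=1,\ \chi_B=0\},\qquad\{C_B=1,\ \chi_B>0\},\qquad\{C_B=-1,\ \chi_B>0\}.
$$

*In particular, $C_B$ fluctuates and $\chi_B$ is not a function of $C_B$.*

The difficulty in (a) is that Eq. (3) counts lattice-scale events. We first express such counts through spins at macroscopic distances.

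### A. Ties along a backward path

Fix a path $X=X^x$. Let $\mathcal T(v,v')$ be the number of ties on it between $v$ and $v'$. Set $\zeta_j(u)=1$ if $s_{X(u)+j}(u)\ne s_{X(u)}(u)$, and $\zeta_j(u)=0$ otherwise.

**Lemma 2.** *For $t_w\le v<v'\le t$ and $3\le m\le\sqrt t$,*

$$
\Big\langle\Big|\,\mathcal T(v,v')-\frac1m\int_v^{v'}du\,(\zeta_m+\zeta_{-m})\Big|\Big\rangle\le K(m\sqrt t)^{1/2}. \tag{9}
$$

*Proof.* Given the path, the updates off it remain Poissonian. Its increments, read forwards in time, are those of a simple random walk. Hence $\zeta$ is a Markov process in forward time with two kinds of move. Each site $j\ne0$ copies a random neighbor at rate one, with $\zeta_0=0$. At rate $\frac12$ each, site $1$ or $-1$ is set to zero and becomes the new origin.

Each kind of move contributes half a lattice Laplacian, so the generator satisfies

$$
\mathcal L\zeta_j=\zeta_{j+1}+\zeta_{j-1}-2\zeta_j\qquad(j\ge1).
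$$

A step of the path to the right is a tie exactly when $\zeta_2=1$, and a step to the left when $\zeta_{-2}=1$. Therefore $\mathcal T-\frac12\int(\zeta_2+\zeta_{-2})du$ is a martingale. Its variance is $\langle\mathcal T\rangle\le K\sqrt t$.

Now define

$$
\Phi=\sum_{j\ge1}\phi_j\zeta_j,\qquad \phi_j=\min(j,2)-\frac2m\min(j,m).
$$

Summation by parts gives $\mathcal L\Phi=-\zeta_2+\frac2m\zeta_m$. We have $0\le\Phi\le2m$. The jumps of $\Phi$ are at most $4$, which bounds the total variation of $\phi$. Their rate is at most $K$ times the number of domain walls between sites $0$ and $m+1$.

Since $X(u)$ depends only on the future, the configuration seen from it has the ordinary law at time $u$. The mean number of these walls is thus at most $Km/\sqrt t$, and the martingale part of $\Phi$ has variance at most $Km\sqrt t$. Consequently

$$
\Big\langle\Big|\int_v^{v'}du\,\Big(\zeta_2-\frac2m\zeta_m\Big)\Big|\Big\rangle\le2m+K(m\sqrt t)^{1/2}.
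$$

The left side of the path is treated identically. ∎

### B. Existence of the limit

Choose small numbers $\alpha,\mu$ and an integer $n$. Set $a=\lfloor\alpha\sqrt t\rfloor$, $m=\lfloor\mu\sqrt t\rfloor$ and $u_k=t_w+k(t-t_w)/n$. Define

$$
\hat\chi_B=\frac1\ell\sum_{x\in B}\sum_{k=1}^n\frac{\mathbf 1\{0\le X^x(u_k)-x<a\}}{a}\int_{u_{k-1}}^{u_k}\frac{du}m\,\big(\zeta^x_m+\zeta^x_{-m}\big), \tag{10}
$$

where $\zeta^x$ refers to the path $X^x$. We pass from $\chi_B$ to $\hat\chi_B$ in three steps.

First, instead of counting the ties of $X^x$ at site $x$, count those at $x+j$ and average over $0\le j<a$. By Eq. (7), the count for a given $j$ differs in mean from $\chi_{B+j}$ by at most $K\alpha\ln(1/\alpha)$. Also $\langle|\chi_{B+j}-\chi_B|\rangle\le Ka/\ell$. A tie on $X^x$ at time $u$ now has weight $a^{-1}\mathbf 1\{0\le X^x(u)-x<a\}$.

Second, replace $X^x(u)$ in this weight by $X^x(u_k)$ for $u_{k-1}<u\le u_k$. The weight depends on the future and the tie on the past, so the mean error is at most

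$$
\frac1a\int_{t_w}^t du\,\tau(u)\,P(\text{the two indicators differ}).
$$

By the invariance principle and dominated convergence, this vanishes when $t\to\infty$ and then $n\to\infty$, at fixed $\alpha$.

Third, apply Lemma 2 in each time interval. The mean error is at most $Kn\sqrt\mu/\alpha$.

Choosing $\alpha$, then $n$, then $\mu$, we can make $\limsup_t\langle|\chi_B-\hat\chi_B|\rangle$ arbitrarily small.

For fixed parameters, $C_B$ and $\hat\chi_B$ are bounded uniformly in $t$. Each of their joint moments is an average, over finitely many positions and times, of an expectation involving finitely many backward paths. These start at points $(x,t)$, $(x,t_w)$ or $(X^x(u)\pm m,u)$. After averaging over the initial spins, the integrand depends only on the positions $X^x(u_k)$ and on which paths have merged by time zero.

Under diffusive scaling such a finite family converges to coalescing Brownian motions [12]. Paths started on the way are included by the Markov property in backward time. The merging pattern converges too, because two Brownian paths cross immediately after first meeting and do not first meet at a prescribed time. All joint moments therefore converge, and so does the law of $(C_B,\hat\chi_B)$.

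It follows that the laws of $(C_B,\chi_B)$ form a Cauchy sequence in the Wasserstein-1 distance. This proves (a). The limit is obtained by evaluating Eq. (10) on coalescing Brownian paths and removing the three cutoffs. ∎

### C. Absence of a local relation

To obtain the first set in (b), start paths at time $t$ from $\pm(M+\lceil\sqrt t\rceil)$. With probability at least $1/K$, they stay outside $[-M-1,M+1]$ during $[t_w,t]$ and merge before time zero. All spins between them are then equal throughout $[t_w,t]$. Hence

$$
P(C_B=1,\ \chi_B=0)\ge1/K. \tag{11}
$$

For the other two sets, insert an update $r=(y,u)$ with $y\in B$ and $u$ in the middle third of $(t_w,t)$. We impose one condition on the future and one on the past.

The future condition is $B\subset D_r(t)$. It has probability at least $1/(K\sqrt t)$. Indeed, with probability at least $1/K$ the paths from $(\pm M,t)$ merge within time $(t-u)/2$ and are then within $\sqrt t$ of the origin. The local central limit theorem applies to the remaining half of the interval.

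The past condition is that $r$ is a tie and that $s(t_w)$ is constant on $B$. It also has probability at least $1/(K\sqrt t)$. To see this, use Eq. (4) to write Eq. (5), for starting points $\mp1$, as

$$
\frac2\theta\big[j'\,\bar p_\theta(j)p_\theta(j')-j\,p_\theta(j)\bar p_\theta(j')\big],\qquad \bar p_\theta(j)=\frac{p_\theta(j-1)+p_\theta(j+1)}2 .
$$

When $\theta$ is of order $t$ and $j$, $j'$ and $j'-j$ are of order $\sqrt t$, this is at least $t^{-3/2}/K$. Thus, with probability at least $1/(K\sqrt t)$, the paths from $(y\mp1,u)$ reach time $t_w$ unmerged, in $M+[\sqrt t,2\sqrt t]$ and $M+[3\sqrt t,4\sqrt t]$ respectively. With probability at least $1/K$, they then stay apart until time zero while the paths from $(\pm M,t_w)$ merge. Their two initial spins differ with probability $\frac12$.

Under both conditions, $r$ contributes to $\chi_B$, and its coin makes $C_B=1$ or $C_B=-1$ with equal probability. Summing over $y$ and integrating over $u$ gives

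$$
\langle\chi_B\mathbf 1\{C_B=c\}\rangle\ge1/K,\qquad c=\pm1. \tag{12}
$$

The functions averaged in Eqs. (11) and (12) are upper semicontinuous and uniformly integrable. Both bounds therefore pass to the limit, which proves (b). ∎

## V. The joint distribution below the correlation length

**Theorem 2.** *Let $t\to\infty$ with $\ell\ge1$ and $\ell/\sqrt t\to0$, and define $\Lambda$ as in Eq. (1). For either update rule, $\chi_B\to0$ in probability and $P(C_B=c)\to(1+cC)/2$ for $c=\pm1$. For every $z>0$,*

$$
\Lambda\,P(C_B=c,\ \chi_B>z\Lambda)\to\frac\chi2\,e^{-z}. \tag{13}
$$

*Moreover,*

$$
\langle\chi_B\,|\,C_B=c\rangle\to\frac{\chi}{1+cC},\qquad
\liminf\frac{\mathrm{Var}(\chi_B\,|\,C_B=c)}{\Lambda}\ge\frac{2\chi}{1+cC}. \tag{14}
$$

We prove this here for the copy rule, and in Sec. VI for the heat-bath rule. The idea is that a tie which decides the final spin is followed by many others on the same domain wall.

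### A. Reduction to one spin

Call a tie in $B\times(t_w,t)$ *pivotal* if $0\in D_r(t)$, and let $N$ be the number of pivotal ties. By Eq. (7),

$$
\langle|\chi_B-N/\ell|\rangle\to0. \tag{15}
$$

For a pivotal tie $r$, let $N_r$ count the later pivotal ties. For any integer $k\ge0$, exactly $(N-k)_+$ pivotal ties have $N_r\ge k$. Therefore

$$
\big\langle(N-k)_+\mathbf 1\{C_0=c\}\big\rangle=\sum_{y\in B}\int_{t_w}^t du\,\tau(u)\,p_{t-u}(y)\,P_{y,u}(N_r\ge k,\ C_0=c). \tag{16}
$$

Here $P_{y,u}$ is the law conditioned on a pivotal tie $r=(y,u)$. Under it the past, the coin of $r$ and the future are still independent. The overlap $C_0$ is the outcome of $r$ times $s_0(t_w)$. It is thus a fair sign, independent of the future.

In the next two subsections $u/t\in(1/\lambda,1)$ is fixed, and all estimates are uniform in $y\in B$.

### B. Later ties on the same wall

By reflection, suppose that $r$ copies its left neighbor. Just after the update, $s_{y-1}=s_y=-s_{y+1}$.

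Consider a later update $r'=(y',u')$ on $X^0$, with $y'\in B$. Let $Y_{r'}$ be the backward path from the neighbor that it does not copy. Let $A$ count those $r'$ that copy from the left and for which $Y_{r'}$ has not met $X^0$ by time $u$. This number depends only on the future.

If $Y_{r'}$ meets $X^0$ after time $u$, then $r'$ is neither a tie nor counted in $A$. Otherwise $Y_{r'}$ arrives at a site $x\ne y$. In that case $r'$ is a tie if $s_x(u)\ne s_y(u)$, and it is counted in $A$ if $x>y$.

These two conditions agree unless a second wall separates $x$ from the neighbor of $y$ on the same side. By Eq. (6), this has probability at most $K|x-y|/\sqrt t$. Lemma 1(iii) then gives

$$
\langle|N_r-A|\rangle_{y,u}\le\frac{K}{p_{t-u}(y)\sqrt t}\sum_{y'\in B}\int_u^t du'\,\frac{p_{t-u'}(y')}{\sqrt{u'-u}}\le K\ell. \tag{17}
$$

This error is negligible on the scale $\ell\Lambda$.

### C. The exponential law

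Take $n$ updates $(y_k,u_k)$ on $X^0$, all copying from the left, with $u<u_1<\dots<u_n<t$. Put $(y_0,u_0)=(y,u)$, and let $Y_k$ be the path from the right neighbor of update $k$.

If $Y_{k+1}$ has avoided $X^0$ down to time $u_k$, it is then at or to the right of $y_k+1$, where $Y_k$ starts. It stays at or to the right of $Y_k$ from then on. Hence all $n$ updates are counted in $A$ if and only if each $Y_k$ avoids $X^0$ between $u_k$ and $u_{k-1}$.

These conditions concern disjoint time intervals. Since updates copying from the left have rate $\frac12$, we obtain the exact formula

$$
\Big\langle\binom An\Big\rangle_{y,u}=\int\limits_{u<u_1<\dots<u_n<t}\!\!d^nu\sum_{y_1,\dots,y_n\in B}\frac{p_{t-u_n}(y_n)}{p_{t-u}(y)}\prod_{k=1}^n\frac12\,q_{u_k-u_{k-1}}(y_{k-1}-y_k). \tag{18}
$$

Set $Q(\theta,x)=\frac12\sum_{x'\in B}q_\theta(x-x')$. Lemma 1 gives, uniformly in $x\in B$,

$$
Q\le K\min(\theta^{-1/2},\ell/\theta),\qquad Q\sim\frac{\ell}{2\pi\theta}\quad\text{for }\theta/\ell^2\to\infty .
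$$

For every fixed $\delta>0$ it follows that

$$
\int_0^{\delta t}d\theta\,Q(\theta,x)\sim\frac\ell{2\pi}\ln\frac t{\ell^2}=\ell\Lambda .
$$

Take $\delta$ small. In the part of Eq. (18) where all lags $u_k-u_{k-1}$ are below $\delta t$, the ratio of propagators is $1+O(\delta)+o(1)$. This part equals $(\ell\Lambda)^n[1+O(\delta)+o(1)]$.

If some lag exceeds $\delta t$, bound its factor $Q$ by $K\ell/(\delta t)$ and the ratio of propagators by $K\sqrt{t/(t-u_n)}$. Integrating over that lag first gives at most $K\ell/\delta$. Each remaining lag gives at most $K\ell\Lambda$. This part is therefore $o((\ell\Lambda)^n)$.

Letting $\delta\to0$ and using $\ell\Lambda\to\infty$, we find

$$
\langle A^n\rangle_{y,u}\sim n!\,(\ell\Lambda)^n .
$$

These are the moments of an exponential variable, and they determine its law. The convergence holds for every fixed past and coin, whereas $C_0$ is a function of those alone. With Eq. (17), this gives

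$$
P_{y,u}(N_r\ge z\ell\Lambda,\ C_0=c)\to\tfrac12e^{-z}. \tag{19}
$$

### D. The distribution

Insert Eq. (19) in Eq. (16) and divide by $\ell$. The weight is bounded by $K[t(t-u)]^{-1/2}$ and tends to the integrand in Eq. (8). Dominated convergence and Eq. (15) give, for $z\ge0$,

$$
\big\langle(\chi_B-z\Lambda)_+\mathbf 1\{C_0=c\}\big\rangle\to\frac\chi2e^{-z}. \tag{20}
$$

Rounding $z\ell\Lambda$ to an integer is harmless, since the left side is monotone in $z$ and the limit is continuous.

The left side is also convex in $z$, so its one-sided derivatives converge for $z>0$. This is Eq. (13) with $C_0$ in place of $C_B$. These two overlaps differ only if $B$ contains a wall at $t$ or at $t_w$, which has probability $O(\ell/\sqrt t)=o(1/\Lambda)$. Equation (13) and the limit of $P(C_B=c)$ follow.

Equation (20) also gives $\langle\min(\chi_B,z\Lambda)\rangle\to\chi(1-e^{-z})$. Letting $z\to0$ shows that $\chi_B\to0$ in probability.

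Finally, Fatou's lemma applied to Eq. (13) gives

$$
\liminf\,\langle\chi_B\mathbf 1\{C_B=c\}\rangle\ge\frac\chi2,\qquad
\liminf\,\frac{\langle\chi_B^2\mathbf 1\{C_B=c\}\rangle}{\Lambda}\ge\chi .
$$

The total mean tends to $\chi$, so the first quantity converges to $\chi/2$ for each $c$. Dividing by $P(C_B=c)$ proves Eq. (14). ∎

### E. Comparison with the global curve

The local FDR would require $\chi_B=0$ when $C_B=1$. Instead, the unflipped boxes carry half of the response. This equal sharing extends an on-site identity found for the field-free response in Ref. [10]. In Ref. [9] the conditional mean was taken to vanish at $C_B=1$. For the response of Eq. (2), Eq. (12) shows that it is positive at every finite $\ell/\sqrt t$.

Theorem 2 also gives $\langle C_B\chi_B\rangle\to0$. The slope of the regression line is therefore

$$
\frac{\mathrm{Cov}(C_B,\chi_B)}{\mathrm{Var}\,C_B}\to-\frac{C\chi}{1-C^2}. \tag{21}
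$$

Since $\chi\le1-C$, its magnitude is below $\frac12$, while that of the global slope exceeds $\frac12$. As $\lambda\to1$, Eq. (21) tends to $-\frac12$, the independent-interface value of Ref. [9], whereas the global slope tends to $-1$.

## VI. Heat-bath updates

### A. Ordered copies

Consider several copies $s^1\ge s^2\ge\cdots$ evolving with the same heat-bath history. The vector of their spins at a site takes values in a totally ordered set. An update replaces it by the larger or the smaller of the two neighboring vectors, according to the coin. This amounts to copying the left or the right neighbor with equal probability.

Ordered copies thus have the same joint law under both rules. Reversing one tie produces an ordered pair. Hence every average linear in the response is the same for both rules, including Eqs. (7), (12) and (21). Equation (11), obtained from an event about the unperturbed spins, and Eqs. (15) and (16) also remain valid.

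To prove Theorem 2 it remains to construct a variable $A$ that satisfies Eqs. (17) and (18).

### B. Later pivotal ties

By symmetry, let $r$ have outcome $+$ and left neighbor $+$. Let $s^r\le s$ be the copy in which it is reversed. Assign an arrow to every later update, as follows.

- If the pair $(s,s^r)$ has different values on the two neighbors, the arrow points to the one selected by the coin.
- Otherwise it points left for coin $+$ and right for coin $-$.

Given everything earlier, each arrow is fair. The arrows therefore form a copy-rule noise independent of the past, and the pair follows them. Define $X^0$ and $A$ from these arrows. Then $r$ is pivotal exactly when $X^0(u)=y$, and Eq. (18) holds.

Suppose that a later tie $r'$ copies a site of $D_r$ from the left. Then $s^r\le s^{r'}\le s$, and $s^{r'}$ is non-increasing from left to right inside $D_r$. At an update with both neighbors in $D_r$, the larger value is on the left, in agreement with the arrows. At any other update, the two values of the triple are equal or are ordered as those of the pair.

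By induction the triple follows the arrows, and the ordering inside $D_r$ persists because paths do not cross. Thus $r'$ is pivotal exactly when it lies on $X^0$, as for the copy rule.

Every later pivotal tie has outcome $+$, since $s_0(t)=+$ and the dynamics is monotone. The difference between $N_r$ and $A$ therefore comes from three kinds of update:

1. updates counted in $A$ that are not ties;
2. pivotal ties that copy a site of $D_r$ from the right;
3. pivotal ties that copy a site outside $D_r$.

The mean numbers of the first two kinds involve only ordered copies. They are the terms bounded in Eq. (17).

For the third kind, let $r'=(y',u')$ and $\theta=u'-u$. Trace its two neighbors back along the arrows to sites $x<x'$ at time $u$. These carry different spins, and neither is $y$. If $x<y<x'$, then $D_r$ is contained in $\{y'\}$ and is erased by $r'$, so $r$ is not pivotal. Both sites must therefore lie on one side of $y$.

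By Eq. (6), their spins differ with probability at most $K(x'-x)/\sqrt t$. The mean of $x'-x$, counted as zero after merging, is $2$, because the gap is a martingale.

In addition, $D_r$ must survive until $u'$ along a line of descent that avoids the two paths. Replace the noise on those paths by independent noise. The resulting noise has the original law, is independent of the two paths, and still contains that line. The conditional probability of survival is thus at most the unconditional one. The latter is $h_\theta(1)\le K/\sqrt\theta$, since $|D_r|$ is a walk of rate two started at $1$ and absorbed at $0$.

Finally, given everything up to $u'$, the tie $r'$ is pivotal with probability $p_{t-u'}(y')$. The third kind therefore obeys the integral bound in Eq. (17). Sections V C and V D now apply unchanged, which completes the proof of Theorem 2. ∎

## VII. Conclusions

In the zero-temperature chain, the two predictions of Ref. [2] have different outcomes. Heterogeneities survive on the scale of the growing length, and the joint distribution of local correlation and response has a scaling limit. The local FDR fails at every ratio of box size to that length.

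Below that length, the global FDR is an average over very unequal boxes. A typical box has no linear response, even if it has flipped. The response comes from a fraction of order $1/\Lambda$ of the boxes, in which one wall is repeatedly in a position to decide the final spin. The distribution is tilted downwards, as in Eq. (21), although its width in the direction of the response diverges. A downward tilt alone is therefore not evidence for a local FDR.

## VIII. Perspectives

At finite $\ell/\sqrt t$ we have constructed the limit law but have not found it in closed form. Its existence is proved for the copy rule only, whereas Theorem 2 and Eqs. (11) and (12) hold for both rules.

The chain is not expected to have full time-reparametrization invariance. Our results do not exclude a local FDR in the $3d$ Edwards-Anderson model, but Sec. III shows that a concave curve must then be straight over the range of the surviving fluctuations. The conditional variance of the field-averaged response at fixed $C_B$ would give a direct test there. A local FDR requires it to vanish, while in the chain it diverges for small boxes.
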